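\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qf}[2]{({#1}\,|\,{#2})}
\newcommand{\lb}[2]{[{#1}\,{}_\lambda\,{#2}]}
\newcommand{\Lb}[2]{[{#1}\,{}_\Lambda\,{#2}]}
\newcommand{\no}[1]{{:}{#1}{:}}
\newcommand{\vac}{|0\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ol}{\overline{l}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SU}{\operatorname{SU}}

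\title[A charge criterion and $(0,2)$ mirror symmetry]{A charge criterion for $N=2$ supersymmetry and $(0,2)$ mirror symmetry on Hopf surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Alvarez-C\'onsul, De Arriba de La Hera and Garcia-Fernandez on $(0,2)$ mirror symmetry for homogeneous Hopf surfaces, and of the two general embedding theorems for superaffine vertex algebras on which it rests. We show that a weight-one current in a graded supersymmetric vertex algebra generates an $N=2$ superconformal algebra exactly when its superpartner is a sum of vectors of charges $1$ and $-1$. In a superaffine vertex algebra, this reduces the problem to reading off the charges of the Cartan three-vector.
\end{abstract}

\maketitle

\setlength{\parskip}{5pt}
\setlength{\parindent}{0pt}

\section{Introduction}\label{sec:intro}

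In Borisov's approach \cite{Borisov}, mirror symmetry is an isomorphism of vertex algebras which acts on the generators of an $N=2$ superconformal algebra by the \emph{mirror involution}
\[
J\longmapsto -\hat J,\qquad H\longmapsto \hat H .
\]
\'Alvarez-C\'onsul, De Arriba de La Hera and Garcia-Fernandez \cite{AAG} realized this picture for $(0,2)$ models on compact non-K\"ahler manifolds. Their main theorem \cite[Theorem 4.18]{AAG} states that T-duality induces the mirror involution on the chiral de Rham complexes of certain pairs of Hopf surfaces. Nearly all the work lies in producing $J$ and $H$. This is done in \cite[Theorems 3.13 and 3.16]{AAG}, which embed the $N=2$ algebra in the superaffine vertex algebra of an arbitrary quadratic Lie algebra $\g$, starting from isotropic subalgebras $l,\ol\subset\g$ that solve the algebraic Killing spinor equations.

Such constructions have a long history. For Manin triples, that is, when $\g=l\oplus\ol$, they go back to Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV}, Parkhomenko \cite{Parkhomenko} and Getzler \cite{Getzler}. Kazama and Suzuki \cite{KS} treated the case in which $(l\oplus\ol)^\perp$ is a subalgebra normalizing $l$ and $\ol$. In \cite{AAG} neither assumption is made. The proof there computes the brackets of a cubic vector $H$ with the generators and then with $J$, and cancels the resulting quartic normally ordered products. The sequel \cite{AAG2} extends these calculations to string Courant algebroids.

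In this paper we prove the three theorems without computing any bracket of two supercurrents from their explicit expressions. Let $S$ be the odd derivation of a supersymmetric vertex algebra, and $U=iJ$ a current of weight one. We show that the whole set of $N=2$ relations is equivalent to the single equation
\begin{equation}\label{eq:intro}
(U_{(0)})^2\,SU=SU .
\end{equation}
The reason is that \eqref{eq:intro} splits $S$ into three derivations of charges $1,0,-1$, and the relations follow by sorting the identity $S^2=T$ by charge. In the superaffine vertex algebra, the only terms of $SU$ which can violate \eqref{eq:intro} are a cubic term and a total derivative. The first gives the $F$-term equation and the second the $D$-term equation.

Several of the ingredients are known. Splitting a supercurrent by its $\mathrm U(1)$ charge is a standard device in string theory \cite{BDFM}, and the charge-three obstruction in the cubic term is the field $\Phi$ of \cite{Getzler}. We borrow the decoupled currents of Kac and Todorov \cite{KT}, and our parameter $\alpha$ plays the role of Getzler's deformation parameter. That a few $N=2$ relations imply the rest was shown by Figueroa-O'Farrill \cite{FOF} and Getzler \cite[Corollary 1.3]{Getzler}; see also \cite[Lemma A.1]{HZ} and \cite{MTY}. Those criteria take as input the brackets $\lb{G^\pm}{G^\pm}$ and $\lb{G^+}{G^-}$ of the supercurrents, or the bracket $\Lb HJ$, and these are the expensive ones. The closest statement that we know is due to Creutzig, Suh and Yoon \cite{CSY}, who characterize $N=2$ structures by the identity $U_{(0)}G_{(0)}U=-G$, where $G$ is a given $N=1$ superconformal vector and $U$ is a primary current with prescribed operator products. In our criterion no such $G$ is given: it is constructed from $U$, and its superconformality is part of the conclusion.

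\subsection*{Outline of the paper}

Section \ref{sec:Lie} contains the linear algebra. In Section \ref{sec:VA} we prove the criterion (Proposition \ref{prop:criterion}) and apply it to the superaffine vertex algebra (Theorem \ref{th:general}). The two embedding theorems of \cite{AAG} are the special cases stated in Theorem \ref{th:N=2}. We also obtain a converse, and one hypothesis of \cite{AAG} turns out to be unnecessary. As in \cite{AAG}, the substance of these theorems is that the $N=2$ relations hold. We add a proof that the resulting homomorphisms are injective in Section \ref{ssec:inj}.

Section \ref{sec:mirror} proves the mirror theorem (Theorem \ref{th:mirror}). One constant needs correcting: with the normalizations of \cite{AAG}, the central charge on the Hopf surface is $6+3/(2\ell)$, and not $6+6/\ell$ as printed there (see Remark \ref{rem:c}). We follow the conventions of \cite{AAG} and the numbering of its version of 9 May 2023, but use none of its lemmas.

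\section{Isotropic subspaces of quadratic Lie algebras}\label{sec:Lie}

\subsection{The $F$-term and $D$-term equations}

In Sections \ref{sec:Lie} and \ref{sec:VA}, $\C$ denotes any algebraically closed field of characteristic zero. Let $\g$ be a finite-dimensional Lie algebra with a non-degenerate invariant symmetric form $\qf\cdot\cdot$. Fix a decomposition
\[
\g=l\oplus\ol\oplus V_-,\qquad a=a_l+a_{\ol}+a_- ,
\]
where $l$ and $\ol$ are isotropic, the form is non-degenerate on $l\oplus\ol$, and $V_-=(l\oplus\ol)^\perp$. Let $n=\dim l$, and choose bases $e_j$ of $l$ and $e^j$ of $\ol$ with $\qf{e_j}{e^m}=\delta_j^m$. Summing over repeated indices, put
\[
Pa=a_l-a_{\ol},\qquad \rho=[e_j,e^j].
\]

\begin{definition}[\cite{AAG}]\label{def:FD}
The pair $(l,\ol)$ satisfies
\begin{enumerate}
\item the \emph{$F$-term equation} if $[l,l]\subset l$ and $[\ol,\ol]\subset\ol$;
\item the \emph{$D$-term gravitino equation} if $\rho_-=0$;
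\item the \emph{$D$-term equation} with divergence $\varepsilon\in l\oplus\ol$ if $\rho=-2P\varepsilon$.
\end{enumerate}
An element $\alpha\in\g$ is \emph{holomorphic} if $[\alpha,l]\subset l$ and $[\alpha,\ol]\subset\ol$.
\end{definition}

Conditions (1) and (3) are the algebraic form of the Killing spinor equations \cite[Section 2.3]{AAG}. We need this only as motivation.

\subsection{The Cartan three-vector}

Let $\iota_a$ denote contraction with $\qf a\cdot$ on the exterior algebra $\Lambda\g$. The extension of $P$ to a derivation of $\Lambda\g$ is
\begin{equation}\label{eq:P}
P=e_j\wedge\iota_{e^j}-e^j\wedge\iota_{e_j}.
\end{equation}
By invariance of the form, there is a unique $\phi\in\Lambda^3\g$ with $\iota_b\iota_a\phi=[a,b]$ for all $a,b\in\g$.

\begin{lemma}\label{lem:Cartan}
The $F$-term equation holds if and only if $(P^3-P)\phi=0$.
\end{lemma}

\begin{proof}
Write $\phi=\sum_{r=-3}^3\phi_r$ with $P\phi_r=r\phi_r$. The equation $(P^3-P)\phi=0$ says that $\phi_{\pm2}=\phi_{\pm3}=0$. The component $\phi_{-2}+\phi_{-3}$ lies in $\ol\wedge\ol\wedge(\ol\oplus V_-)$, and its coefficients are the numbers $\qf{[a,b]}{c}$ with $a,b\in l$ and $c\in l\oplus V_-=l^\perp$. Hence it vanishes exactly when $[l,l]\subset l$. In the same way, $\phi_2+\phi_3$ vanishes exactly when $[\ol,\ol]\subset\ol$.
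\end{proof}

\section{Superconformal vertex algebras from a current}\label{sec:VA}

\subsection{Background}

Let $\cV$ be a vertex superalgebra with translation operator $T$. We write $\lb ab=\sum_{m\ge0}\frac{\lambda^m}{m!}a_{(m)}b$ and $\no{ab}=a_{(-1)}b$. Commutators of operators are always graded. Besides $\lb{Ta}b=-\lambda\lb ab$, we use three standard identities \cite{Kac}, namely skew-symmetry, the commutator formula and quasicommutativity:
\begin{gather}
\lb ba=-(-1)^{|a||b|}[a\,{}_{-\lambda-T}\,b],\label{eq:skew}\\
[a_{(m)},b_{(p)}]=\sum_{r\ge0}\binom mr(a_{(r)}b)_{(m+p-r)},\label{eq:comm}\\
\no{ab}-(-1)^{|a||b|}\no{ba}=\int_{-T}^0\lb ab\,d\lambda.\label{eq:qc}
\end{gather}
By \eqref{eq:comm}, each zero mode $a_{(0)}$ is a derivation of all the products. It also commutes with $T$.

A \emph{SUSY vertex algebra} is a vertex superalgebra with an odd operator $S$ such that
\[
S^2=T,\qquad [S,a_{(m)}]=(Sa)_{(m)} .
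\]
Its $\Lambda$-bracket is $\Lb ab=\lb{Sa}b+\chi\lb ab$, where $\chi$ is an odd variable \cite{HK}. We call $\cV$ \emph{graded} if $\cV=\bigoplus_{\Delta\in\frac12\Z_{\ge0}}\cV_\Delta$ with $\cV_0=\C\vac$, where $S$ has weight $\frac12$ and $a_{(m)}$ has weight $\Delta-m-1$ for $a\in\cV_\Delta$. In that case $a_{(1)}b$ is a scalar for $a,b\in\cV_1$, so \eqref{eq:skew} gives
\begin{equation}\label{eq:weightone}
a_{(0)}b=-b_{(0)}a,\qquad a_{(1)}b=b_{(1)}a\qquad\text{for even }a,b\in\cV_1 .
\end{equation}

\begin{example}\label{ex:N2}
The \emph{$N=2$ superconformal vertex algebra} $\cN_c$ of central charge $c$ is the universal SUSY vertex algebra generated by an even vector $J$ and an odd vector $H$ with
\begin{gather*}
\Lb JJ=-H-\tfrac c3\lambda\chi,\qquad \Lb HJ=(2T+2\lambda+\chi S)J,\\
\Lb HH=(2T+3\lambda+\chi S)H+\tfrac c3\lambda^2\chi .
\end{gather*}
In terms of $U=iJ$, these relations read
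\begin{subequations}\label{eq:N2}
\begin{align}
\lb UU&=\tfrac c3\lambda, & \lb{SU}U&=H,\label{eq:N2a}\\
\lb HU&=SU, & \lb{SH}U&=2(T+\lambda)U,\label{eq:N2b}\\
\lb HH&=SH+\tfrac c3\lambda^2, & \lb{SH}H&=(2T+3\lambda)H.\label{eq:N2c}
\end{align}
\end{subequations}
\end{example}

\begin{example}\label{ex:affine}
Let $0\ne k\in\C$. The \emph{universal superaffine vertex algebra} $V^k(\g_{\rm super})$ is generated by an odd copy of $\g$, whose elements we denote by the same letters, with $\Lb ab=[a,b]+\chi k\qf ab$. Thus
\[
\lb ab=k\qf ab,\qquad \lb{Sa}b=[a,b],\qquad \lb{Sa}{Sb}=S[a,b]+\lambda k\qf ab .
\]
It is graded, with $a$ of weight $\frac12$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the ordered monomials in the vectors $T^ma$ and $T^mSa$, for $a$ in a basis of $\g$ and with no repeated odd factor, form a basis. The modes $a_{(-1)}$ anticommute, so we may regard $\Lambda\g$ as a subspace of $V^k(\g_{\rm super})$, with $a\wedge b=\no{ab}$ and $a\wedge b\wedge c=\no{a\,\no{bc}}$. On this subspace, \eqref{eq:comm} gives
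\begin{equation}\label{eq:Fock}
a_{(-1)}=a\wedge{},\qquad a_{(0)}=k\iota_a,\qquad a_{(m)}=0\quad(m\ge1).
\end{equation}
The weight-one space is $S\g\oplus\Lambda^2\g$, and $T$ is injective on it by the PBW theorem.
\end{example}

\subsection{The charge criterion}

\begin{proposition}\label{prop:criterion}
Let $\cV$ be a graded SUSY vertex algebra such that $T$ is injective on $\cV_1$. Given an even vector $U\in\cV_1$, define
\[
q=U_{(0)},\qquad H=-qSU,\qquad c=3\,U_{(1)}U .
\]
Then $U$ and $H$ satisfy the $N=2$ relations \eqref{eq:N2} if and only if $q^2SU=SU$.
\end{proposition}

\begin{proof}
If $\lb HU=SU$, then $qH=-SU$ by skew-symmetry, which proves necessity. Conversely, suppose that $q^2SU=SU$. We call the eigenvalues of $q$ \emph{charges}. The vectors $G^\pm=\frac12(H\mp SU)$ have charges $\pm1$, and
\[
SU=G^--G^+,\qquad H=G^++G^- .
\]

\emph{Step 1: brackets with $U$.} By \eqref{eq:weightone} we have $qU=0$, so $\lb UU=\frac c3\lambda$. Applying $S$ gives $\lb{SU}U+\lb U{SU}=0$. For weight reasons, $\lb U{SU}=-H+\lambda X$ with $X\in\cV_{1/2}$. By skew-symmetry the previous equation becomes $(2\lambda+T)X=0$, so $X=0$. Thus $\lb U{SU}=-H$. Applying $q$ gives $\lb UH=-SU$, and hence
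\begin{equation}\label{eq:UG}
\lb U{G^\pm}=\pm G^\pm,\qquad \lb{G^\pm}U=\mp G^\pm .
\end{equation}
This proves \eqref{eq:N2a} and the first relation in \eqref{eq:N2b}.

\emph{Step 2: splitting $S$.} Consider the odd derivations
\[
S_\pm=G^\pm_{(0)},\qquad S_0=S-S_+-S_- .
\]
We have $[q,S_\pm]=\pm S_\pm$ and $[q,S]=-(SU)_{(0)}=S_+-S_-$, so $[q,S_0]=0$. Since $S^2=T$ commutes with $q$, the components of $(S_++S_0+S_-)^2$ of non-zero charge vanish:
\[
S_\pm^2=0,\qquad [S_0,S_\pm]=0 .
\]
By \eqref{eq:UG}, $S_\pm U=\mp G^\pm$, and therefore $S_0U=0$. It follows that $S_\pm$ and $S_0$ both annihilate $G^\pm$. Consequently
\begin{equation}\label{eq:SG}
SG^\pm=S_\mp G^\pm ,
\end{equation}
and these two vectors have charge zero.

\emph{Step 3: brackets of $G^\pm$.} Applying $S_\pm$ to $\lb U{G^\pm}=\pm G^\pm$ gives $\lb{G^\pm}{G^\pm}=0$. By \eqref{eq:SG} and skew-symmetry, there are $Y\in\cV_1$ and $Z\in\C$ with
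\[
\lb{G^+}{G^-}=SG^-+\lambda Y+\lambda^2Z,\qquad
\lb{G^-}{G^+}=SG^--(\lambda+T)Y+\lambda^2Z .
\]
The constant term of the second bracket is $SG^+$, again by \eqref{eq:SG}. Hence
\[
TY=SG^--SG^+=S^2U=TU,
\]
and so $Y=U$. Moreover, \eqref{eq:comm} and \eqref{eq:UG} give $G^+_{(2)}=[U_{(1)},G^+_{(1)}]$ and $U_{(1)}G^-=0$, whence $2Z=U_{(1)}Y=\frac c3$. Adding and subtracting the two brackets, we obtain
\[
\lb HH=SH+\tfrac c3\lambda^2,\qquad \lb H{SU}=(T+2\lambda)U .
\]

\emph{Step 4: brackets with $SH$.} Applying $S$ to $\lb HU=SU$ gives
\[
\lb{SH}U=TU+\lb H{SU}=2(T+\lambda)U .
\]
Applying $S$ once more, and using $\lb{TH}U=-\lambda SU$, gives $\lb{SH}{SU}=(2T+3\lambda)SU$. Finally we apply $-q$, which annihilates $SH$ by Step 2 and sends $SU$ to $H$. The result is the last relation in \eqref{eq:N2c}.
\end{proof}

\subsection{The current of an isotropic pair}

Let $\cV=V^k(\g_{\rm super})$, and put
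\[
U_0=\frac1k\,e_j\wedge e^j,\qquad q_0=(U_0)_{(0)} .
\]
We also use the decoupled currents $\hat a=Sa+\frac1k\iota_a\phi$ of \cite{KT}.

\begin{lemma}\label{lem:q0}
For $a\in\g$ we have
\[
\lb{U_0}a=Pa,\qquad q_0\hat a=0,\qquad
q_0Sa=\frac1k\big(e^m\wedge[a,e_m]-e_m\wedge[a,e^m]\big).
\]
In particular, $q_0=P$ on $\Lambda\g$.
\end{lemma}

\begin{proof}
By \eqref{eq:Fock}, $\lb a{U_0}=\iota_a(e_j\wedge e^j)=-Pa$, and the first formula follows by skew-symmetry. For $b\in\g$ we have $\lb b{\hat a}=-[a,b]+\iota_b\iota_a\phi=0$. So the derivation $\hat a_{(0)}$ annihilates $\g$, and hence $U_0$, while the derivation $(Sa)_{(0)}$ acts on $\g$ by $\ad a$. The other two formulae now follow from $q_0y=-y_{(0)}U_0$ for $y\in\cV_1$, which is \eqref{eq:weightone}.
\end{proof}

\subsection{The embedding theorems}

Define
\begin{equation}\label{eq:H0}
\begin{split}
H_0={}&\frac1k\big(\no{e_j(Se^j)}+\no{e^j(Se_j)}\big)
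+\frac1{k^2}\big(e_j\wedge e^m\wedge[e^j,e_m]+e^j\wedge e_m\wedge[e_j,e^m]\\
&\hspace{3.6cm}-e_j\wedge e_m\wedge[e^j,e^m]-e^j\wedge e^m\wedge[e_j,e_m]\big).
\end{split}
\end{equation}

\begin{theorem}\label{th:general}
Let $\alpha\in\g$ be holomorphic and $k\neq0$. The vectors
\[
J=\frac ik\big(\no{e^je_j}-S\alpha\big),\qquad H=H_0-\frac1kTP(\rho+\alpha)
\]
of $V^k(\g_{\rm super})$ satisfy the $N=2$ relations if and only if the $F$-term equation holds and $(\rho+\alpha)_-=0$. The central charge is then
\[
c=3n+\frac3k\qf\alpha{\alpha+2\rho}.
\]
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:criterion} to $U=iJ=U_0+\frac1kS\alpha$. Here $q=q_0+\frac1kD$, where $D=(S\alpha)_{(0)}$ commutes with $S$ and acts on $\g$ by $\ad\alpha$. As $\ad\alpha$ is skew and preserves $l$ and $\ol$, it annihilates the tensor $e_j\otimes e^j$. Therefore $DU_0=0$ and $[D,q_0]=0$. Also $DS\alpha=S[\alpha,\alpha]=0$. So $D$ annihilates $SU$ and $q_0SU$, and
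\[
qSU=q_0SU,\qquad q^2SU=q_0^2SU .
\]

By \eqref{eq:qc}, $\no{(Se_j)e^j}=\no{e^j(Se_j)}+T\rho$. Hence
\begin{align}
k\,SU&=\no{e^j(Se_j)}-\no{e_j(Se^j)}+T(\rho+\alpha)\label{eq:SU1}\\
&=\no{e^j\,\widehat{e_j}}-\no{e_j\,\widehat{e^j}}+\frac1kP\phi+T(\rho+\alpha),\label{eq:SU2}
\end{align}
where in the second line we substituted $Sa=\hat a-\frac1k\iota_a\phi$ and used \eqref{eq:P}. By Lemma \ref{lem:q0}, the first two terms of \eqref{eq:SU2} have $q_0$-eigenvalues $-1$ and $1$. Thus
\begin{equation}\label{eq:key}
k\,(q^2-1)SU=\frac1k(P^3-P)\phi-T(\rho+\alpha)_- .
\end{equation}
By the PBW theorem and Lemma \ref{lem:Cartan}, this vanishes if and only if the $F$-term equation holds and $(\rho+\alpha)_-=0$.

It remains to identify the vector $H$ and the constant $c$ of Proposition \ref{prop:criterion}. Applying the derivation $-q_0$ to \eqref{eq:SU1} gives
\[
-k\,qSU=\no{e^j(Se_j)}+\no{e_j(Se^j)}-\no{e^j(q_0Se_j)}+\no{e_j(q_0Se^j)}-TP(\rho+\alpha).
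\]
By the last formula of Lemma \ref{lem:q0}, the third and fourth terms are the four cubic terms of $kH_0$. So $-qSU=H$.

Finally, suppose that $y\in\cV_1$ satisfies $\lb ya=Aa$ for all $a\in\g$, with $A\in\operatorname{End}\g$. Then \eqref{eq:comm} gives $y_{(1)}U_0=\frac1k(Ae_j)_{(0)}e^j=\qf{Ae_j}{e^j}$. This equals $n$ for $y=U_0$, and $\qf\alpha\rho$ for $y=S\alpha$. Since $(S\alpha)_{(1)}S\alpha=k\qf\alpha\alpha$, we conclude that
\[
U_{(1)}U=n+\frac2k\qf\alpha\rho+\frac1k\qf\alpha\alpha .\qedhere
\]
\end{proof}

We now recover \cite[Theorems 3.13 and 3.16]{AAG}.

\begin{theorem}\label{th:N=2}
Suppose that $(l,\ol)$ satisfies the $F$-term equation, and let $k\ne0$.
\begin{enumerate}
\item If the $D$-term gravitino equation holds, then
\[
J_0=\frac ik\no{e^je_j},\qquad H'=H_0+\frac1kTw,\qquad\text{with}\quad w=[e^j,e_j]_l-[e^j,e_j]_{\ol},
\]
satisfy the $N=2$ relations in $V^k(\g_{\rm super})$ with $c=3\dim l$.
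\item If the $D$-term equation holds with a holomorphic divergence $\varepsilon\in l\oplus\ol$, then
\[
J=\frac ik\no{e^je_j}-\frac{2i}kS(\varepsilon_l-\varepsilon_{\ol}),\qquad H=H_0
\]
satisfy the $N=2$ relations in $V^k(\g_{\rm super})$ with $c=3\dim l+\frac{12}k\qf\varepsilon\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take $\alpha=0$ in Theorem \ref{th:general} and note that $w=-P\rho$. For (2), take $\alpha=2P\varepsilon=-\rho$. It is holomorphic, because $P\varepsilon=2\varepsilon_l-\varepsilon$ normalizes $l$ and $P\varepsilon=\varepsilon-2\varepsilon_{\ol}$ normalizes $\ol$. Moreover $\qf\alpha{\alpha+2\rho}=-4\qf{P\varepsilon}{P\varepsilon}=4\qf\varepsilon\varepsilon$.
\end{proof}

\begin{remark}
In \cite{AAG}, part (1) carries the further hypothesis $w\in[l,l]^\perp\cap[\ol,\ol]^\perp$. We did not use it, and it follows from the $F$-term equation. Indeed, for $a\in l$ the number $\qf wa=\qf{[a,e_j]}{e^j}$ is the trace of $\ad a$ on $l$, so it vanishes on $[l,l]$. The same argument applies to $\ol$. For Manin triples, compare \cite[Section 2]{Getzler}.
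\end{remark}

\subsection{Injectivity}\label{ssec:inj}

The relations just proved define a homomorphism $\cN_c\to V^k(\g_{\rm super})$. To see that it is an embedding in the literal sense, we use a theorem of Gorelik and Kac \cite[Section 9.1]{GK}: \emph{$\cN_c$ is simple unless $c=3-6p/r$ for coprime integers $p\ge1$ and $r\ge2$}. We need it only for $c\geq3$. For integral $c$ the algebra is defined over $\mathbb Q$, so the choice of ground field is immaterial.

\begin{proposition}\label{prop:inj}
If $l\ne0$, the homomorphisms given by Theorems \ref{th:general} and \ref{th:N=2} are injective.
\end{proposition}

\begin{proof}
If $\alpha=0$, then $c=3n\ge3$ and $\cN_c$ is simple. Suppose that $\alpha\ne0$. Filter $V^k(\g_{\rm super})$ by giving $T^ma$ degree $1$ and $T^mSa$ degree $3$. By the PBW theorem, the associated graded algebra is the free supercommutative algebra on these generators. The leading terms of $kU$, $kG^+$, $kG^-$ and $\frac k2SH$ are
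\[
S\alpha,\qquad e_j\,Se^j,\qquad e^j\,Se_j,\qquad Se_j\,Se^j .
\]
Choose $z\in l\oplus\ol$ with $z_l\neq0$, $z_{\ol}\ne0$ and $z\notin\C\alpha$. After the substitution $Sa\mapsto Sa+\qf za$, the $m$-th derivatives of these four elements have linear parts
\[
T^mS\alpha,\qquad T^mz_l,\qquad T^mz_{\ol},\qquad T^mSz .
\]
These are linearly independent as $m$ ranges over $\Z_{\ge0}$, so the leading terms and their derivatives satisfy no polynomial relation. Hence the ordered monomials in $U$, $G^\pm$, $SH$ and their derivatives, which span $\cN_c$, have linearly independent images.
\end{proof}

\section{$(0,2)$ mirror symmetry}\label{sec:mirror}

\subsection{Homogeneous Hopf surfaces}

We recall the geometric data of \cite[Section 4.2]{AAG}. Let $K=\SU(2)\times\mathrm U(1)$. Its Lie algebra $\mathfrak k$ has a basis $v_1,\dots,v_4$, with dual basis $v^1,\dots,v^4$, such that $v_4$ is central and $[v_r,v_s]=-v_t$ for each cyclic permutation $(r,s,t)$ of $(1,2,3)$. For $\ell>0$, let $E_\ell=TK\oplus T^*K$ be the exact Courant algebroid twisted by the three-form $\ell\,v^1\wedge v^2\wedge v^3$. Its left-invariant sections form a quadratic Lie algebra $\g_\ell=\mathfrak k\oplus\mathfrak k^*$, which we complexify. The pairing is $\qf{v+\xi}{v+\xi}=\xi(v)$, the elements $v_4,v^4$ are central, and the Dorfman bracket gives
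\[
[v_r,v_s]=-v_t+\ell v^t,\qquad [v_r,v^s]=[v^r,v_s]=-v^t,\qquad [v^r,v^s]=0 .
\]

For $x>0$, the generalized metric $V_+^x\subset\g_\ell$ is spanned by
\[
f_r=v_r+\ell v^r\quad(r=1,2,3),\qquad f_4=x^{-1}v_4+\ell x\,v^4 .
\]
The complex structure $I_x$ and the divergence $\varepsilon_+^x$ are
\[
I_xf_2=f_3,\qquad I_xf_4=f_1,\qquad \varepsilon^x_+=-\frac1{2\ell}f_4 ,
\]
the latter being the projection of $-xv^4$ to $V_+^x$. Under the identification of $V_+^x$ with $\mathfrak k$, the complex manifold $(K,I_x)$ is a diagonal Hopf surface. Let $l$ and $\ol$ be the $i$- and $(-i)$-eigenspaces of $I_x$.

\begin{lemma}\label{lem:Hopf}
The pair $(l,\ol)$ satisfies the $F$-term equation, and the $D$-term equation with the holomorphic divergence $\varepsilon_+^x$. For $k=2$, Theorem \ref{th:N=2}(2) gives
\begin{equation}\label{eq:JHopf}
J=\frac1{2\ell}\big(\no{f_2f_3}+\no{f_4f_1}+Sf_1\big),\qquad c=6+\frac3{2\ell}.
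\end{equation}
Replacing $I_x$ by $-I_x$ gives another solution with the same divergence, and replaces $(J,H)$ by $(-J,H)$.
\end{lemma}

\begin{proof}
The vectors $f_1,\dots,f_4$ are orthogonal, of square length $\ell$. They satisfy $[f_r,f_s]=-f_t$, and $f_4$ is central. Take
\[
e_1=\frac{f_2-if_3}{\sqrt{2\ell}},\qquad e_2=\frac{f_4-if_1}{\sqrt{2\ell}},
\]
and let $e^1,e^2$ be their complex conjugates. Then $[e_1,e_2]=e_1/\sqrt{2\ell}$, which together with its conjugate is the $F$-term equation. Since $P=-iI_x$ on $V_+^x$, we find $\rho=-\frac i\ell f_1=-2P\varepsilon_+^x$. The divergence is central, hence holomorphic, and $\qf{\varepsilon_+^x}{\varepsilon_+^x}=1/(4\ell)$. Substitution gives \eqref{eq:JHopf}. Interchanging $l$ and $\ol$ changes the signs of $P$, $\rho$ and $\no{e^je_j}$. So it preserves the equations, the divergence and $H_0$, and changes the sign of $J$.
\end{proof}

\begin{remark}\label{rem:c}
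The value $6+6/\ell$ in \cite[Theorem 4.18]{AAG} results from evaluating $\qf{\varepsilon_+^x}{\varepsilon_+^x}$ as $1/\ell$. This is the squared Riemannian norm of the Lee form $-xv^4$, whereas its projection $\varepsilon_+^x=-\frac12\big(\frac1{\ell x}v_4+xv^4\big)$ has square length $1/(4\ell)$. The general formula of \cite[Theorem 3.16]{AAG} agrees with ours, and yields $6+3/(2\ell)$. Also, the term $Sf_1$ is displayed with the opposite sign in the proof of \cite[Theorem 4.18]{AAG}. Neither slip affects the mirror involution.
\end{remark}

\subsection{The mirror involution}

The statement of the mirror theorem involves two known constructions, which we recall.

The first is the chiral de Rham complex $\Omega^{\rm ch}_K(E_\ell)$ \cite{Heluani}. It is a sheaf of SUSY vertex algebras generated by functions and by odd copies of the sections of $E_\ell$, in which
\[
\Lb AB=[A,B]+2\chi\qf AB
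\]
for sections $A,B$. Let $T^1=\mathrm U(1)\subset K$, and let $\Omega^{\rm ch}_K(E_\ell)^{T^1}$ be the sheaf generated by the $T^1$-invariant functions and sections, viewed on $K/T^1=\SU(2)$. By the universal property of $V^2((\g_\ell)_{\rm super})$, this algebra maps to the global sections of $\Omega^{\rm ch}_K(E_\ell)^{T^1}$. We regard $J$ and $H$ as global sections in this way.

The second is T-duality along $T^1$. The circle bundle $K\to\SU(2)$ is trivial and the three-form is pulled back from the base, so the pair is its own T-dual. The Cavalcanti--Gualtieri isomorphism \cite{CaGu} is the automorphism $\psi$ of the Courant algebroid $E_\ell/T^1$ given by
\[
\psi(v_4)=v^4,\qquad\psi(v^4)=v_4,\qquad \psi(v_r)=v_r,\qquad\psi(v^r)=v^r\quad(r=1,2,3).
\]
Its chiral lift $\psi^{\rm ch}$ is due to Linshaw and Mathai \cite[Theorem 6.2]{LM}. In the formulation of \cite[Section 4.4]{AAG}, it is the isomorphism of sheaves of SUSY vertex algebras
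\[
\psi^{\rm ch}\colon\Omega^{\rm ch}_K(E_\ell)^{T^1}\longrightarrow\Omega^{\rm ch}_K(E_\ell)^{T^1}
\]
which acts on invariant sections by $\psi$. Nothing else about it will be used.

\begin{theorem}\label{th:mirror}
Let $\ell,x>0$ and $\hat x=1/(\ell x)$. Let $(J,H)$ and $(\hat J,\hat H)$ be the vectors attached by Theorem \ref{th:N=2}(2) to $(V_+^x,\varepsilon_+^x,I_x)$ and $(V_+^{\hat x},\varepsilon_+^{\hat x},-I_{\hat x})$, respectively. Each pair defines an embedding of $\cN_c$, with $c=6+3/(2\ell)$, in the global sections of $\Omega^{\rm ch}_K(E_\ell)^{T^1}$, and
\[
\psi^{\rm ch}(J)=-\hat J,\qquad \psi^{\rm ch}(H)=\hat H .
\]
That is, the two Hopf surfaces are $(0,2)$ mirrors.
\end{theorem}

\begin{proof}
The $N=2$ relations hold by Lemma \ref{lem:Hopf}. The resulting homomorphisms are injective because $\cN_c$ is simple for $c>6$, by the theorem of Gorelik and Kac quoted in Section \ref{ssec:inj}.

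The map $\psi$ fixes $f_1,f_2,f_3$, and
\[
\psi(x^{-1}v_4+\ell x\,v^4)=\hat x^{-1}v_4+\ell\hat x\,v^4 .
\]
So it carries the frame $f_1,\dots,f_4$ of $V_+^x$ to that of $V_+^{\hat x}$. The coefficients in \eqref{eq:JHopf} do not depend on $x$. Hence $\psi^{\rm ch}(J)$ is the current attached to $(V_+^{\hat x},\varepsilon_+^{\hat x},I_{\hat x})$, which is $-\hat J$ by Lemma \ref{lem:Hopf}. Since $H=J_{(0)}SJ$ and $\hat H=\hat J_{(0)}S\hat J$, it follows that $\psi^{\rm ch}(H)=\hat H$.
\end{proof}

\end{document}
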